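\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\bar{\mathcal{D}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tb}{\bar{\theta}}
\newcommand{\ad}{{\dot\alpha}}
\newcommand{\opa}{\mathsf{a}}
\newcommand{\opb}{\mathsf{b}}

\title{\boldmath Off-shell $\N=2$ massless multiplets of arbitrary half-integer spin in harmonic superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every integer $s\geq1$ we construct a real, manifestly $\N=2$ supersymmetric action for the free massless $4D$ multiplet with spins $(s+\frac12,s,s,s-\frac12)$. It is written in harmonic superspace, and its independent variables are unconstrained analytic prepotentials. We prove that, once gauge and auxiliary fields are eliminated, it becomes the sum of two Fronsdal and two Fang--Fronsdal actions, all with the unitary sign. For $s=1$ this gives the $\N=2$ Einstein gravitino multiplet, as the conformal gravitino multiplet coupled to two vector compensators and one hypermultiplet compensator. For $s>1$ the hypermultiplet is replaced by a new longitudinal compensator. We also find a gauge-invariant chiral superfield strength and a cubic coupling to the vector-hypermultiplet system for all $s$.
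\end{abstract}

\section{Introduction}

Harmonic superspace \cite{GIKOS,book} supplements $\N=2$ superspace with harmonics $u^\pm_i$, $u^{+i}u^-_i=1$. In its analytic basis the spinor and harmonic derivatives are
\begin{equation}\label{der}
\D^+_{\hat\alpha}=\frac{\partial}{\partial\theta^{-\hat\alpha}},\qquad
\D^{\pm\pm}=\partial^{\pm\pm}-4i\theta^{\pm\alpha}\tb^{\pm\ad}\partial_{\alpha\ad}
+\theta^{\pm\hat\alpha}\frac{\partial}{\partial\theta^{\mp\hat\alpha}},\qquad \hat\alpha=(\alpha,\ad).
\end{equation}
Superfields annihilated by $\D^+_{\hat\alpha}$ are called analytic. They serve as unconstrained off-shell variables for the hypermultiplet, the vector multiplet and supergravity. Buchbinder, Ivanov and Zaigraev extended this description to all massless multiplets with \emph{integer} highest spin \cite{BIZ}. Their construction now has superconformal \cite{BIZconf,IZconf}, five-dimensional \cite{BKS} and massive BPS \cite{Zmass} versions, again for integer highest spin.

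Much less is known when the highest spin is \emph{half-integer}. Ivanov and Zaigraev \cite{IZ} found the analytic prepotentials of the conformal gravitino multiplet, its higher-derivative action, and its coupling to a vector multiplet and a hypermultiplet. As the main open problem they singled out the Einstein gravitino multiplet, for which they proposed vector and hypermultiplet compensators. They also raised the question of higher half-integer spins, which is still left aside in \cite{IZconf}.

In this article we construct the Einstein-type theory for every half-integer highest spin $s+\frac12\geq\frac32$. Our main result is that the superfield action \eqref{action} is equivalent, by a local invertible change of component fields and the removal of pure gauge and auxiliary ones, to
\begin{equation}\label{main}
S_{\rm red}=S^{\rm FF}_{s+\frac12}[\Psi]+S^{\rm F}_{s}[\Phi_1]+S^{\rm F}_{s}[\Phi_2]+S^{\rm FF}_{s-\frac12}[\Xi].
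\end{equation}
Here $S^{\rm F}$ and $S^{\rm FF}$ are the Fronsdal and Fang--Fronsdal actions \cite{Fronsdal} for real and Majorana fields, taken with the unitary sign, and $S^{\rm FF}_{1/2}$ is the Weyl action. The spectrum is thus a single irreducible multiplet and its CPT conjugate.

One feature of the answer can be anticipated. Two real spin $s$ fields cannot form an $SU(2)$ doublet, so we should not expect $SU(2)_R$ to be manifest. Our action contains explicit harmonics, which leave $SO(2)\times U(1)_R$ as its continuous $R$-symmetry. All eight supersymmetries remain manifest.

\medskip

These multiplets have been approached in other ways. Component Lagrangians with on-shell supersymmetry are known; see \cite{BS} for the AdS case. Gates, Kuzenko and Sibiryakov \cite{GKS} built $\N=2$ models from pairs of the off-shell $\N=1$ multiplets of \cite{KPS}. They succeeded for integer highest spin, but found no second supersymmetry for any of the four pairings with half-integer highest spin. Superconformal multiplets with half-integer highest spin were described in conventional superspace in \cite{KR,HKR}; their actions contain higher derivatives. To our knowledge, no manifestly $\N=2$ supersymmetric action for \eqref{main} has been given before, even for $s=1$.

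We borrow three ideas. The form $G^{++}G^{--}$ of the kinetic term follows \cite{BIZ}. Half-analyticity and the choice of compensators for $s=1$ come from \cite{IZ}. The constraints of section~\ref{sec:LT} are harmonic counterparts of the longitudinal and transverse $\N=1$ constraints of \cite{KPS}.

\section{Longitudinal and transverse harmonic superfields}\label{sec:LT}

We use the conventions of \cite{IZ} and abbreviate $\int\equiv\int d^4x\,d^8\theta\,du$. A superfield annihilated by $\Db^+_\ad$ is called half-analytic. The following facts are standard \cite{book}; for the last one see also eqs.~(3.17), (3.21) and (3.22) of \cite{IZconf}.

\begin{itemize}
\item $\D^{++}$ is injective on superfields of negative charge, and maps charge $q$ onto charge $q+2$ for $q\geq-1$. Its kernel consists of the harmonic-independent superfields $f$ for $q=0$, and of $f^iu^+_i$ for $q=1$.
\item The equation $\D^{++}G^{--}=\D^{--}G^{++}$ determines $G^{--}$ uniquely, and the form $\int G_1^{++}G_2^{--}$ is symmetric. If $G^{++}=\D^{++}v$, then $G^{--}=\D^{--}v$.
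\item For half-analytic $Y^{++}$ the superfield $W[Y]:=(\Db^+)^2Y^{--}$ is chiral and harmonic-independent, and
\begin{equation}\label{chiral}
W[Y]=\int du\,(\Db^-)^2Y^{++},\qquad \int Y^{++}Y^{--}=\frac1{16}\int d^4x\,d^4\theta\;W[Y]^2 .
\end{equation}
For half-analytic $v$ one has $(\Db^+)^2\D^{--}v=0$.
\end{itemize}

A tensor of type $(m,\bar m)$ has $m$ symmetric undotted and $\bar m$ symmetric dotted indices. We regard it as a polynomial in commuting spinors $y^\alpha,\bar y^\ad$. Tensors with a negative entry in their type are absent. Throughout,
\[
n:=s-1 .
\]
The full contraction $F\cdot F'$ of two tensors of type $(n,n)$ is normalized to be positive on real tensors with only spatial vector indices.

We introduce the odd operators
\begin{equation}
\opa=y^\alpha\D^+_\alpha,\qquad
\opb=\epsilon^{\alpha\beta}\frac{\partial}{\partial y^\beta}\D^+_\alpha,\qquad
\sigma^\pm=\theta^{\pm\alpha}y_\alpha,\qquad
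\tau^\pm=\theta^{\pm\alpha}\frac{\partial}{\partial y^\alpha},
\end{equation}
and their dotted counterparts $\bar\opa,\bar\opb,\bar\sigma^\pm,\bar\tau^\pm$. The operators $\opa,\opb,\bar\opa,\bar\opb$ are supersymmetry covariant and commute with $\D^{++}$. A superfield of type $(n,n)$ has a unique expansion
\begin{equation}
F=F_0+\sigma^-F_1+\tau^-F_2+(\theta^-)^2F_3,\qquad \D^+_\alpha F_j=0,
\end{equation}
where $F_1$ has type $(n-1,n)$ and $F_2$ has type $(n+1,n)$. We call $F$
\begin{equation}
\begin{aligned}
&\text{\emph{longitudinal} if}\quad \opa F=0, &&\text{i.e.}\quad F_2=F_3=0;\\
&\text{\emph{transverse} if}\quad \opb F=0=(\D^+)^2F, &&\text{i.e.}\quad F_1=F_3=0 .
\end{aligned}
\end{equation}
A longitudinal superfield also obeys $(\D^+)^2F=0$.

The integral of $F\cdot F'$ over $\theta^{-\alpha}$ is a non-degenerate Lorentz-invariant pairing. It therefore pairs $F_0$ with $F_3'$, $F_3$ with $F_0'$, $F_1$ with $F_1'$ and $F_2$ with $F_2'$. Consequently,
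\begin{equation}\label{orth}
\int F\cdot F'=0\ \text{ for all longitudinal }F
\qquad\Longleftrightarrow\qquad F'\text{ is transverse}.
\end{equation}

\section{Gauge prepotentials and invariant action}

Let $A=1,2$ be an $SO(2)$ index, summed with $\delta_{AB}$. Put $e^\pm_A=u^\pm_{i}|_{i=A}$. The tilde-conjugates are $\tilde e^\pm_A=u^{\pm i}|_{i=A}$, so that
\begin{equation}\label{ee}
\tilde e^+_Ae^+_A=0,\qquad \tilde e^+_Ae^-_A=1,\qquad e^+_A\tilde e^-_A=-1 .
\end{equation}

The multiplet is described by three Grassmann-even superfields of type $(n,n)$. They are a real $V^{++}_A$ and complex $X^+$ and $Q^-$, subject to
\begin{equation}\label{constr}
\D^+_{\hat\alpha}V^{++}_A=0,\qquad \Db^+_\ad X^+=0,\qquad \bar\opa\,Q^-=0 .
\end{equation}
We form the real combination
\begin{equation}
G^{++}_A=V^{++}_A+e^+_AX^++\tilde e^+_A\tilde X^+,\qquad \D^{++}G^{--}_A=\D^{--}G^{++}_A ,
\end{equation}
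and take the action
\begin{equation}\label{action}
\boxed{\;S=-\frac12\int d^4x\,d^8\theta\,du\,\Big[\frac12\,G^{++}_A\cdot G^{--}_A
+\tilde Q^-\cdot X^+-Q^-\cdot\tilde X^+-\tilde Q^-\cdot\D^{++}Q^-\Big].\;}
\end{equation}
It is manifestly supersymmetric. It is real because the tilde operation squares to $-1$ on superfields of odd charge.

\subsection{Gauge invariance}

The gauge transformations are
\begin{equation}\label{gauge}
\begin{split}
\delta V^{++}_A&=\D^{++}\lambda_A-e^+_Ag^+-\tilde e^+_A\tilde g^+,\\
\delta X^+&=g^++\D^{++}\Lambda^-,\qquad\qquad \delta Q^-=\Lambda^--\Sigma^- .
\end{split}
\end{equation}
Here $\lambda_A$ is real analytic, $g^+$ is analytic, and
\begin{equation}\label{param}
\bar\opa\Lambda^-=0,\quad \Db^+_\ad\D^{++}\Lambda^-=0;\qquad\qquad
\bar\opa\Sigma^-=0,\quad \Sigma^-\text{ is transverse}.
\end{equation}
The first condition gives $\Lambda^-=\Lambda_0^-+\bar\sigma^-\xi$ with half-analytic $\Lambda_0^-$ and $\xi$. The second then says $\D^{++}\xi=0$. So $\xi$ is an arbitrary harmonic-independent chiral superfield of type $(n,n-1)$. Since $\D^{--}(\bar\sigma^-\xi)=0$, we obtain
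\begin{equation}\label{Lprop}
(\Db^+)^2\Lambda^-=0,\qquad (\Db^+)^2\D^{--}\Lambda^-=0 .
\end{equation}
We check the invariance of \eqref{action} treating each parameter and its conjugate as independent.

\medskip
\textbf{1.} The $\lambda$-variation is proportional to $\int G^{++}_A\cdot\D^{--}\lambda_A$. Each of the three terms of $G^{++}_A$ is annihilated by $\Db^+_\ad$ or by $\D^+_\alpha$. Since both $(\Db^+)^2$ and $(\D^+)^2$ annihilate $\D^{--}\lambda_A$, the integral vanishes.

\textbf{2.} The parameters $g^+$ and $\Sigma^-$ leave $G^{++}_A$ unchanged. They vary the square bracket by $\tilde Q^-\cdot(g^++\D^{++}\Sigma^-)+\tilde X^+\cdot\Sigma^-$. Each term is a longitudinal superfield times a transverse one, so its integral vanishes by \eqref{orth}.

\textbf{3.} For $\Lambda^-$ we have $\delta G^{--}_A=\D^{--}(e^+_A\Lambda^-)$, and hence
\begin{equation}
\delta\,\frac12\int G^{++}_A\cdot G^{--}_A=\int G^{++}_A\cdot\big(e^-_A\Lambda^-+e^+_A\D^{--}\Lambda^-\big)=\int\tilde X^+\cdot\Lambda^- .
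\end{equation}
In the last step the half-analytic part $V^{++}_A+e^+_AX^+$ drops out by \eqref{Lprop}, and the remainder is evaluated with \eqref{ee}. The other three terms of the bracket vary by $-\Lambda^-\cdot\tilde X^+$, so the total vanishes.

\medskip

By \eqref{orth}, the equations of motion are
\begin{subequations}\label{eom}
\begin{align}
&(\D^+)^4G^{--}_A=0,\label{E1}\\
&(\Db^+)^2\big(e^+_AG^{--}_A+\tilde Q^-\big)=0,\qquad (\D^+)^2\big(\tilde e^+_AG^{--}_A-Q^-\big)=0,\label{E2}\\
&\opb Z^+=(\D^+)^2Z^+=0,\qquad \bar\opb\tilde Z^+=(\Db^+)^2\tilde Z^+=0,\label{E3}
\end{align}
\end{subequations}
where
\begin{equation}
Z^+:=X^+-\D^{++}Q^-,\qquad \bar\opa Z^+=0,\qquad \delta Z^+=g^++\D^{++}\Sigma^- .
\end{equation}

The action is invariant under $U(1)_R$, and under $SO(2)\subset SU(2)_R$ combined with a rotation of the index $A$. We shall also need one discrete symmetry. The element $\mathrm{diag}(i,-i)\in SU(2)_R$ sends $e^\pm\to iIe^\pm$ and $\tilde e^\pm\to-iI\tilde e^\pm$, where $I=\mathrm{diag}(1,-1)$. Its action on the arguments of the superfields is therefore a symmetry when accompanied by
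\begin{equation}\label{Z4}
V^{++}\to IV^{++},\qquad X^+\to iX^+,\qquad Q^-\to iQ^- .
\end{equation}

\subsection{Analytic prepotentials and the gravitino multiplet}

The constraints \eqref{constr} are solved by expanding in $\theta^{-\hat\alpha}$. After the shifts $g^+$ and $\Sigma^-$ are used, we are left with
\begin{equation}\label{prepot}
\begin{split}
X^+&=\tau^-h^{++}+\sigma^-\hat h^{++}+(\theta^-)^2h^{+++},\\
Q^-&=\sigma^-\omega+(\theta^-)^2q^++\bar\sigma^-\big(\sigma^-\hat q^++(\theta^-)^2L^{++}\big).
\end{split}
\end{equation}
All coefficients are unconstrained analytic superfields. Their types are as follows.
\[
\begin{array}{c|c|c|c|c}
h^{++}&V^{++}_A,\ h^{+++},\ q^+&\hat h^{++},\ \omega&L^{++}&\hat q^+\\ \hline
(n+1,n)&(n,n)&(n-1,n)&(n,n-1)&(n-1,n-1)
\end{array}
\]

For $s=1$ only $h^{++}_\alpha$, $h^{+++}$, $V_A^{++}$ and $q^+$ are present. Take $\Lambda^-=\theta^{-\alpha}\lambda_\alpha+(\theta^-)^2\lambda^+$ and restore the form \eqref{prepot}. Then \eqref{gauge} becomes
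\begin{equation}
\begin{split}
&\delta h^{++}_\alpha=\D^{++}\lambda_\alpha+2\theta^+_\alpha\lambda^+,\qquad \delta h^{+++}=\D^{++}\lambda^+,\\
&\delta V^{++}_A=\D^{++}\lambda_A+\big(e^+_A\theta^{+\alpha}\lambda_\alpha+\text{conj.}\big),\qquad \delta q^+=\lambda^+ .
\end{split}
\end{equation}
The first line is the gauge freedom of the conformal gravitino prepotentials of \cite{IZ}. The second identifies the compensators as two vector multiplets and one hypermultiplet. In the gauge $q^+=0$ the Einstein gravitino action is simply
\begin{equation}
S_{s=1}=-\frac14\int G^{++}_AG^{--}_A .
\end{equation}

If $Q^-$ were half-analytic for $s>1$, the action would describe $s^2$ copies of this model, contracted with an indefinite metric. The weaker constraint $\bar\opa Q^-=0$ brings in the prepotentials $\omega,\hat q^+,L^{++}$ and the chiral parameter $\xi$. We now show that these remove exactly the unwanted states.

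\section{Wess--Zumino type gauge and auxiliary fields}\label{sec:WZ}

\subsection{Reduction to an algebraic problem}

We use the standard elimination of generalized auxiliary fields by means of a grading (see, e.g., \cite{BGST}), which we spell out for the case at hand.

Expand $V_A^{++},X^+,Q^-$, their conjugates and the gauge parameters in the analytic basis. A component has \emph{degree} $[k,\bar k]$ if it multiplies $k$ undotted and $\bar k$ dotted Grassmann coordinates in these superfields. We complexify, so that conjugate fields are independent. By \eqref{der}, each $x$-derivative comes with a factor $\theta\tb$. A term of the action with $m$ derivatives can thus couple degrees $[k,\bar k]$ and $[k',\bar k']$ only if
\begin{equation}\label{select}
k+k'+m=\bar k+\bar k'+m=4 .
\end{equation}

Write the kinetic operator as $K=K_0+K_1+\dots$ and the gauge transformations as $R=R_0+R_1+\dots$, where the subscript counts $x$-derivatives. Gauge invariance means $KR=0$. Decompose the space of components as
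\begin{equation}
\mathrm{im}\,R_0\oplus H\oplus N,\qquad \ker K_0=\mathrm{im}\,R_0\oplus H ,
\end{equation}
compatibly with the degree, conjugation, and the Lorentz and internal symmetries. Thus $H$ represents the $x$-independent solutions of \eqref{eom} modulo $x$-independent gauge transformations, and $K_0$ is non-degenerate on $N$.

The infinite harmonic expansions cause no difficulty. On harmonic functions of large enough isospin, $\partial^{++}$ is invertible for all the charges that occur. Then so is $\D^{++}$, which differs from it by nilpotent terms, and both operators preserve the constraints \eqref{constr} and transversality. Hence the high-isospin parts of $V_A^{++}$ and $X^+$ can be gauged away. The high-isospin part of $Q^-$ then enters only the $SU(2)$-invariant term $\tilde Q^-\cdot\D^{++}Q^-$. By \eqref{orth}, this term is non-degenerate modulo $\Sigma^-$ at each such isospin. So $H$ is finite-dimensional, and $N$ can be chosen as a sum of decoupled finite-dimensional blocks.

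Now write a general configuration as $R\pi+h+\nu$, with $h(x)\in H$, $\nu(x)\in N$, and $\pi(x)$ in a complement of $\ker R_0$. Derivative terms raise the degree, so this substitution is inverted by a finite series of differential operators. For the same reason the block $K_{NN}$ has a local inverse. The action does not depend on $\pi$, and $\nu$ is auxiliary, with $\nu=-K_{NN}^{-1}K_{NH}h$ on its own equation of motion. What remains is an action $S_{\rm red}[h]$ with kinetic operator
\begin{equation}\label{Kred}
K_{HH}-K_{HN}K_{NN}^{-1}K_{NH}.
\end{equation}
Every term of \eqref{Kred} contains a derivative, and $\nu$ has higher degree than the component of $h$ that sources it.

It remains to find $H$. Until section~\ref{sec:content}, all fields and parameters are independent of $x$.

\subsection{Degrees with $k\geq3$ or $\bar k\geq3$}

We show that $H$ vanishes in these degrees. By conjugation it suffices to take $\bar k\geq3$. We use one elementary fact:
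\begin{equation}\label{fact}
f\text{ harmonic-independent, of order}\geq3\text{ in }\tb,\quad (\Db^+)^2f=0
\qquad\Longrightarrow\qquad f=0 .
\end{equation}
Indeed, $\Db^{ij}$ maps $\tb^4$ to a non-zero multiple of $\tb^{(i}\tb^{j)}$, and $c_{\ad k}(\tb^3)^{\ad k}$ to a non-zero multiple of $c^{(i}_\ad\tb^{j)\ad}$.

For $\bar k\geq3$ the constraints give $V_A^{++}=X^+=0$. Write $\tilde X^+=\D^{++}\tilde w^-$. Then $e^+_AG^{--}_A=-\tilde w^-$, and the first equation \eqref{E2} reads
\begin{equation}
(\Db^+)^2(\tilde Q^--\tilde w^-)=0 .
\end{equation}
The superfield $\opa\tilde w^-$ is harmonic-independent, because $\opa\tilde X^+=0$. It is annihilated by $(\Db^+)^2$, because $\opa\tilde Q^-=0$. By \eqref{fact} it vanishes. So $\tilde w^-$ satisfies the conditions on $\tilde\Lambda^-$, and we can gauge $\tilde X^+$ away.

The remaining equations say that $(\D^+)^2Q^-=(\Db^+)^2\tilde Q^-=0$, and that $\opb Q^-$ and $\bar\opb\tilde Q^-$ are harmonic-independent. The constraint on $Q^-$ gives $(\Db^+)^2\opb Q^-=0$, so $\opb Q^-=0$ by \eqref{fact}. The superfield $\bar\opb\tilde Q^-$ is annihilated by $\Db^+_\ad$ and is therefore independent of $\tb$. Its order in $\tb$ is $\bar k-1\geq2$, so it vanishes too. Thus $Q^-$ and $\tilde Q^-$ are removed by $\Sigma^-$ and $\tilde\Sigma^-$.

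\subsection{Degrees with $k,\bar k\leq2$, other than $[2,2]$}\label{sec:low}

The superfield $Z^+$ is inert under $\Lambda^-$. If $Z^+=0$, then $Q^-$ itself obeys the conditions on $\Lambda^-$. Hence $V^{++}_A,Z^+,\tilde Z^+$ determine a configuration up to $\Lambda$-transformations.

In the present degrees, $Z^+$ is an arbitrary solution of $\bar\opa Z^+=0$. Its $\tb^-$-independent part is arbitrary because $X^+$ is. Its $\bar\sigma^-$-coefficient must be $\D^{++}$ of a half-analytic superfield. This coefficient is at most linear in $\tb^+$, with coefficients of charges $2$ and $1$, so the condition always holds.

Imposing \eqref{E3} and using $g^+$, we get
\begin{equation}
Z^+=\tau^-\psi^{++}+\bar\sigma^-\chi^{++}+\tau^-\bar\sigma^-C^{+++},\qquad
\Sigma^-=\tau^-\varepsilon+\bar\sigma^-\eta+\tau^-\bar\sigma^-\ell^+ .
\end{equation}
In each expression the three coefficients are analytic, of types $(n+1,n)$, $(n,n-1)$ and $(n+1,n-1)$. We have omitted an analytic term $\Sigma_0^-$, which acts in the same way as $g^+=\D^{++}\Sigma^-_0$, $\lambda_A=e^+_A\Sigma^-_0+\text{conj}$. The form of $Z^+$ is preserved if $g^+=-\tau^+\varepsilon-\bar\sigma^+\eta$, and then
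\begin{equation}\label{lowgauge}
\begin{split}
&\delta C^{+++}=\D^{++}\ell^+,\qquad
\delta\psi^{++}=\D^{++}\varepsilon+\bar\sigma^+\ell^+,\qquad
\delta\chi^{++}=\D^{++}\eta-\tau^+\ell^+,\\
&\delta V^{++}_A=\D^{++}\lambda_A+\big[e^+_A(\tau^+\varepsilon+\bar\sigma^+\eta)+\text{conj.}\big].
\end{split}
\end{equation}
These formulas hold for $x$-dependent parameters as well.

Modulo the image of $\partial^{++}$, a harmonic function of positive charge is zero, one of charge $0$ is a constant, and one of charge $-1$ is $f^iu^-_i$. Applying this first to $C^{+++}$, then to $\psi^{++}$ and $\chi^{++}$, and then to $V_A^{++}$, we reach the following gauge in the degrees under consideration:
\begin{equation}\label{WZ}
\begin{split}
C^{+++}&=0,\\
\psi^{++}&=-4i\theta^{+\alpha}\tb^{+\ad}\Psi_{\alpha\ad}+(\tb^+)^2\psi_0,\\
\chi^{++}&=-4i\theta^{+\alpha}\tb^{+\ad}\Xi_{\alpha\ad}+(\theta^+)^2\chi_0,\\
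V^{++}_A&=-4i\theta^{+\alpha}\tb^{+\ad}\Phi_{A\alpha\ad}
+\big[(\theta^+)^2\big(\varphi_A+\tb^{+\ad}\rho^i_{A\ad}u^-_i\big)+\text{conj.}\big].
\end{split}
\end{equation}
The residual parameters are the harmonic-independent lowest components of $\lambda_A,\varepsilon,\eta$, which lie in $\ker R_0$ when completed by compensating transformations, and
\begin{equation}
\ell^+=\ell^iu^+_i+\sigma^+\ell_1+\bar\tau^+\ell_2+\tau^+\ell_3+\bar\sigma^+\ell_4 .
\end{equation}
The latter exist only for $n\geq1$, and all of them act by shifts.

\begin{itemize}
\item With $\ell^-=\ell^iu^-_i$, the gauge \eqref{WZ} requires $\varepsilon=-\bar\sigma^+\ell^-$ and $\eta=\tau^+\ell^-$. This gives $\delta V^{++}_A=-2e^+_A\tau^+\bar\sigma^+\ell^-+\D^{++}\lambda_A$, whose harmonic average is a non-zero multiple of $\epsilon_{Ai}\tau^+\bar\sigma^+\ell^i$. So $\ell^i$ and its conjugate are used up exactly in removing the $(n+1,n-1)$ and $(n-1,n+1)$ parts of both $\Phi_{A\alpha\ad}$.
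\item Since $\tau^+\sigma^+\ell_1\propto(\theta^+)^2\ell_1$ and $\bar\sigma^+\bar\tau^+\ell_2\propto(\tb^+)^2\ell_2$ with non-zero factors, $\ell_1$ and $\ell_2$ remove $\chi_0$ and $\psi_0$.
\item The parameter $\ell_3$ removes the $(n+2,n-1)$ part of $\Psi_{\alpha\ad}$, and $\ell_4$ removes the $(n+1,n-2)$ part of $\Xi_{\alpha\ad}$.
\end{itemize}

Equation \eqref{E1} is empty in these degrees. The second equation \eqref{E2} contributes in degrees $[2,0]$ and $[2,1]$, and the first is its conjugate. Put $X^+=\D^{++}w^-$ and $\tilde Y^{++}_A=V^{++}_A+\tilde e^+_A\tilde X^+$. By \eqref{ee} the second equation becomes
\begin{equation}
\tilde e^+_A(\D^+)^2\tilde Y^{--}_A+(\D^+)^2(w^--Q^-)=0 .
\end{equation}
Both terms are annihilated by $\D^{++}$, the second because $(\D^+)^2Z^+=0$. The left-hand side is therefore $\tilde e^+_AM_A$, where $M_A$ is harmonic-independent, independent of $\theta^\alpha$, and at most linear in $\tb$.

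By the conjugate of \eqref{chiral}, $V^{++}_A$ contributes to $M_A$ non-zero multiples of $\varphi_A$ and $\tb^\ad_i\rho^i_{A\ad}$. These span all such polynomials. So $M_A=0$ determines $\varphi_A$ and $\rho_A$ in terms of $Z^+$ and $\tilde Z^+$, and imposes nothing else. In particular $\varphi_A=0$, since $Z^+$ and $\tilde Z^+$ have no components of degree $[2,0]$ in the gauge \eqref{WZ}.

\subsection{Remaining fields}\label{sec:content}

In terms of $s=n+1$, the space $H$ consists of the following fields, together with the conjugates of $\Psi$ and $\Xi$:
\begin{equation}\label{content}
\begin{array}{c|c|c|c}
\text{field}&\text{degree}&\text{Lorentz types}&\text{gauge parameter}\\ \hline
\Phi_A&[1,1]&(s,s),\ (s-2,s-2)&\lambda_A:\ (s-1,s-1)\\
\Psi&[2,1]&(s+1,s),\ (s-1,s),\ (s-1,s-2)&\varepsilon:\ (s,s-1)\\
\Xi&[1,2]&(s,s-1),\ (s-2,s-1),\ (s-2,s-3)&\eta:\ (s-1,s-2)\\
B&[2,2]&\text{not yet determined}&
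\end{array}
\end{equation}
For $s=1$ the symbol $\Xi$ stands for the spinor $\psi_0$, which in that case cannot be gauged away. We show in the next section that $B$ is absent.

Now restore the $x$-dependence. If $R_0\pi=0$, then $K_0R_1\pi=0$, so the variation of the fields in $H$ can be read off from \eqref{lowgauge} and \eqref{WZ}:
\begin{equation}\label{FFgauge}
\delta\Phi_{A\alpha\ad}=\partial_{\alpha\ad}\lambda_A,\qquad
\delta\Psi_{\alpha\ad}=\partial_{\alpha\ad}\varepsilon,\qquad
\delta\Xi_{\alpha\ad}=\partial_{\alpha\ad}\eta ,
\end{equation}
projected on the types listed in \eqref{content}. These are the Fronsdal and Fang--Fronsdal fields of spins $s$ and $s\pm\frac12$ with their usual gauge transformations, in two-component notation (see section 6.9 of \cite{BK}).

\section{Component action}

We determine $S_{\rm red}$ in five steps. Only one term has to be evaluated directly; gauge invariance and supersymmetry then fix the rest.

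\medskip
\textbf{1.} \emph{The highest bosonic spin.} Take a timelike momentum, and consider the components with $k=\bar k$ that carry spin $s$ in the rest frame. Such a component needs at least $2n+2$ spinor indices. In \eqref{prepot}, all components with $k=\bar k$ have at most $2n$ indices, except those of $h^{++}$. In this sector the Wess--Zumino gauge is therefore
\begin{equation}
Q^-=0,\qquad V^{++}_A\propto\tau^+\bar\tau^+\Phi_A,\qquad X^+=(\tb^+)^2\tau^-\tau^+T^iu^-_i ,
\end{equation}
where $\Phi_A$ is divergence-free of type $(s,s)$ and $T^i$ has type $(s+1,s-1)$.

By \eqref{select}, a term coupling $T$ to its conjugate has no derivatives, so it vanishes by Lorentz invariance. With $Y^{++}_A=V^{++}_A+e^+_AX^+$ we thus have
\begin{equation}\label{split}
S=-\frac14\int\Big(Y^{++}_A\cdot Y^{--}_A+\tilde Y^{++}_A\cdot\tilde Y^{--}_A\Big)+\frac14\int V^{++}_A\cdot V^{--}_A .
\end{equation}
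Formula \eqref{chiral} gives
\begin{equation}
W[Y_A]=\tau^-\tau^+\big(F_A+c\,\epsilon_{Ai}T^i\big),\qquad c\neq0,
\end{equation}
where $F_A$ is proportional to the $(s+1,s-1)$ part of $\partial\Phi_A$. The first integral in \eqref{split} is then a non-degenerate algebraic quadratic form in $F_A+c\,\epsilon_{Ai}T^i$ and its conjugate.

This has two consequences. First, $T$ is auxiliary, so $B$ contains no tensors of types $(s+1,s-1)$ or $(s-1,s+1)$. Second, eliminating $T$ leaves $+\frac14\int V_A^{++}\cdot V_A^{--}$. For each spatial tensor component this is the $\N=2$ Maxwell action with its standard sign. The kinetic term of $\Phi_A$ is thus non-zero and has the unitary sign.

\medskip
\textbf{2.} \emph{Solutions with timelike momentum are pure gauge.} Plane-wave solutions of \eqref{eom} with a fixed timelike momentum, modulo gauge transformations, form a representation of the supersymmetry algebra. It is graded by the $U(1)_R$ charge $r=k-\bar k$. The supercharges act on it as four fermionic creation and four annihilation operators, which shift $r$ by $\pm1$. A non-zero representation therefore contains at least five different values of $r$. But every solution is determined, up to a gauge transformation, by the fields \eqref{content}, and these have only $r=0,\pm1$. So the representation is zero.

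\medskip
\textbf{3.} \emph{The field $B$ is absent.} By \eqref{select} and \eqref{Kred}, $B$ can enter $S_{\rm red}$ only through a term $B\,\partial\Phi$. The part of the gauge variation linear in $B$ must vanish, so $B$ must multiply a gauge-invariant combination of first derivatives of $\Phi_A$.

For $s\geq2$ there is no such combination. Every Lorentz type in $\partial\Phi_A$ other than $(s-1,s-1)$ occurs once for each $A$ and has a non-zero variation. The type $(s-1,s-1)$ occurs twice, as the divergence of the $(s,s)$ field and as the gradient of the $(s-2,s-2)$ field. A divergence-free $\lambda_A$ changes only the former, and the latter is not invariant on its own. For $s=1$ the only invariants are the Maxwell strengths, of types $(2,0)$ and $(0,2)$, and step 1 excludes these types from $B$.

So $B$ does not appear in $S_{\rm red}$. Any plane wave of $B$ with timelike momentum then extends to a solution of \eqref{eom} with $r=0$, whose component of lowest degree is $B$. By step 2 this solution equals $R\pi$ for some parameter $\pi$.

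We examine this equality in the variables of section~\ref{sec:low}. In degree $[0,0]$ it forces $\pi$ to be a residual parameter $\lambda_A(x)$. In degree $[1,1]$ it gives $\delta\Phi_A=0$, so $\lambda_A=0$ since the momentum is non-zero. The $[1,1]$ part of $\pi$ then vanishes too, because $R_0$ is injective in that degree. In degree $[2,2]$ we are left with $B\in\mathrm{im}\,R_0$. Since $B\in H$, this means $B=0$.

\medskip
\textbf{4.} \emph{Form of the action.} By \eqref{select}, $S_{\rm red}$ consists of two-derivative terms $\Phi\Phi$ and one-derivative terms $\Psi\bar\Psi$, $\Xi\bar\Xi$, $\Psi\Xi$ and $\bar\Psi\bar\Xi$. The symmetry \eqref{Z4} acts as
\[
(\Phi_1,\Phi_2,\Psi,\Xi)\to(\Phi_1,-\Phi_2,i\Psi,i\Xi).
\]
It forbids the terms $\Phi_1\Phi_2$, $\Psi\Xi$ and $\bar\Psi\bar\Xi$, so the four fields decouple.

We now use the known uniqueness of the free actions \cite{unique,BK}. A Lorentz-invariant quadratic action for one Fronsdal field with two derivatives, or for one Fang--Fronsdal field with one derivative, is fixed up to a factor by invariance under \eqref{FFgauge}. Together with $SO(2)$ invariance this gives
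\begin{equation}
S_{\rm red}=c_+S^{\rm FF}_{s+\frac12}[\Psi]+c_0\sum_AS^{\rm F}_s[\Phi_A]+c_-S^{\rm FF}_{s-\frac12}[\Xi].
\end{equation}
Step 1 shows that $c_0>0$. If $c_+$ or $c_-$ vanished, the highest-spin part of the corresponding field would be a solution with timelike momentum that is not pure gauge. This contradicts step 2, so $c_\pm\neq0$.

\medskip
\textbf{5.} \emph{Signs of the fermionic terms.} For a light-like momentum there are eight one-particle states, with helicities $\pm(s+\frac12)$, $\pm s$ (twice) and $\pm(s-\frac12)$. The action defines a supersymmetry-invariant Hermitian form on them. Two mutually adjoint pairs of supercharges act as fermionic oscillators, so the states form two four-dimensional Fock spaces. These are orthogonal, since their vacua have different helicities. On each of them the form is definite, with the sign of the norm of its vacuum. Each contains bosonic states, whose norm is positive because $c_0>0$. Hence $c_\pm>0$.

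\medskip
The positive constants $c_0$ and $c_\pm$ can be absorbed into the fields. This proves \eqref{main}.

\section{Superfield strength and cubic $(\mathbf{s+\frac12},\mathbf{1},\mathbf{\frac12})$ coupling}

The chiral strength $\hat{\mathcal W}_\alpha$ and the cubic vertex of \cite{IZ} both extend to all $s$. Introduce the operators
\begin{equation}
P=y^\alpha\bar y^\ad\partial_{\alpha\ad},\qquad
\Delta=y^\alpha\partial_\alpha{}^{\ad}\frac{\partial}{\partial\bar y^\ad},\qquad [\Delta,P]=0 .
\end{equation}

$\bullet$ \emph{Chiral strength.} The superfield $\opa X^+$ is half-analytic and has charge $+2$. Therefore
\begin{equation}
\mathcal W=\Delta^nW[\opa X^+]
\end{equation}
is chiral and harmonic-independent, of type $(2s-1,0)$. Its gauge variation is $\Delta^n(\Db^+)^2\D^{--}\opa\Lambda^-$. The half-analytic part $\Lambda^-_0$ drops out. The part $\bar\sigma^-\xi$ gives
\begin{equation}
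\delta\mathcal W\propto\Delta^n(\Db^+)^2\big(\bar\sigma^-y^\alpha\D^-_\alpha\xi\big)\propto\Delta^nP\xi=P\Delta^n\xi=0,
\end{equation}
because $\xi$ has degree $n-1$ in $\bar y$. So $\mathcal W$ is gauge invariant off shell.

\medskip
$\bullet$ \emph{Cubic vertex.} Let $\mathsf q^+$ be a matter hypermultiplet, and let $\mathsf W=W[\mathsf V]$ be the strength of a matter vector multiplet $\mathsf V^{++}$. Their free equations are $\D^{++}\mathsf q^+\approx0$ and $(\D^+)^2\mathsf W\approx0$. The first implies $(\Db^-)^2\mathsf q^+\approx0$, and acting on this with $\D^+_\alpha$ gives $\partial_\alpha{}^\ad\Db^-_\ad\mathsf q^+\approx0$. The half-analytic supercurrent
\begin{equation}
J^+=\mathsf W\,P^n\mathsf q^+
\end{equation}
therefore obeys
\begin{equation}\label{cons}
(\D^+)^2J^+\approx0,\quad \D^{++}J^+\approx0,\quad (\Db^-)^2J^+\approx0,\quad
\epsilon^{\ad\dot\beta}\frac{\partial}{\partial\bar y^{\dot\beta}}\Db^-_\ad J^+\approx0 .
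\end{equation}
We couple it to $X^+$ by an integral over analytic superspace,
\begin{equation}\label{vertex}
S_{\rm int}=\kappa\int d\zeta^{(-4)}\,(\D^+)^2\big(X^+\cdot J^+\big)+\text{conj.}
\end{equation}

The gauge variation is $\delta X^+=g^++\D^{++}\Lambda_0^-+\bar\sigma^+\xi$. On the matter shell, the first two terms drop out of \eqref{vertex} by the first two relations \eqref{cons}. For the third term, let the factor $(\Db^-)^2$ of the measure act on $\bar\sigma^+\xi\cdot J^+$. Since $\xi$ is chiral, this produces only the last two expressions in \eqref{cons}. Thus $\delta S_{\rm int}$ is proportional to the free matter equations. It is cancelled by a transformation of the matter superfields of order $\kappa$, so the vertex is consistent to this order.

For a constant parameter $\varepsilon$ one has $g^+=-\tau^+\varepsilon$, and the matter transformation includes $\delta\mathsf V^{++}\propto\tau^+\varepsilon\cdot P^n\mathsf q^++\text{conj}$. This is the hidden supersymmetry of the vector-hypermultiplet system, dressed with $s-1$ derivatives. For $s=1$, \eqref{vertex} is the vertex of \cite{IZ} up to normalization.

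\section{Conclusions}

We have constructed the harmonic superspace action \eqref{action} for the massless $\N=2$ multiplet with any half-integer highest spin $s+\frac12\geq\frac32$, and proved that it reduces to the ghost-free component action \eqref{main}. The case $s=1$ solves the Einstein gravitino problem posed in \cite{IZ} and confirms the compensators suggested there. Together with the hypermultiplet, the vector multiplet and the models of \cite{BIZ}, this gives an off-shell harmonic action for every value of the highest spin of a free massless $4D$, $\N=2$ multiplet.

Our results concern flat superspace, and interactions only to first order in the coupling. Like the $q^+$ hypermultiplet, the formulation has infinitely many auxiliary fields. Its $SO(2)$ symmetry matches the $R$-symmetry of $OSp(2|4)$, which makes an AdS deformation a natural next problem. It would also be interesting to combine \eqref{action} with the integer-spin actions and to look for the hidden supersymmetries of $\N=3$ and $\N=4$ higher-spin multiplets.

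\end{document}
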